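# Sample path large deviations and concentration for Laplacian pinning models with general potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a sample path large deviation principle for the height and slope of the $(1+1)$-dimensional Laplacian pinning model with any potential of superlinear growth. Such a principle was previously known for the quadratic potential. Among potentials with finite exponential moments the growth condition is also necessary, and it can be dropped when there is no pinning. For every superlinear potential and every admissible boundary condition we then find the limit law of the profile, even when the rate function has several minimisers. In the Gaussian model four minimisers can coexist with explicit probabilities, whereas only one of five survives.

## 1. Introduction and large deviation results

### 1.1. The models

A *potential* is a function $V:\mathbb R\to\mathbb R\cup\{+\infty\}$ for which $f=e^{-V}$ is a bounded continuous probability density with mean zero and

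$$\Lambda(\lambda):=\log\int e^{\lambda x}f(x)\,dx<\infty\qquad\text{for all }\lambda\in\mathbb R .$$

We write $\Lambda^*$ for the Legendre transform of $\Lambda$, and $f_\lambda(x)=e^{\lambda x-\Lambda(\lambda)}f(x)$. The potential is *superlinear* if $V(x)/|x|\to\infty$ as $|x|\to\infty$. Every convex potential is superlinear. So are polynomial multi-well potentials and potentials for which $f$ has compact support. We assume neither convexity nor symmetry, and $V(0)=\infty$ is allowed.

Put $\nabla\phi_k=\phi_k-\phi_{k-1}$ and $\Delta\phi_k=\nabla\phi_{k+1}-\nabla\phi_k$. For a pinning strength $\varepsilon\ge0$ let $\pi(dx)=dx+\varepsilon\delta_0(dx)$. Given $\mathbf r=(a,\alpha,b,\beta)$ and $\mathbf a=(a,\alpha)$, consider the measures

$$\nu_N^{\mathbf r}(d\phi)=\prod_{k=0}^Nf(\Delta\phi_k)\prod_{k=1}^{N-1}\pi(d\phi_k),\qquad \nu_N^{\mathbf a}(d\phi)=\prod_{k=0}^Nf(\Delta\phi_k)\prod_{k=1}^{N+1}\pi(d\phi_k).$$

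In both, $\phi_{-1}=aN^2-\alpha N$ and $\phi_0=aN^2$. In the first (*Dirichlet*) case we also fix $\phi_N=bN^2$ and $\phi_{N+1}=bN^2+\beta N$. In the second (*free*) case the right end is unconstrained. We write $\nu_N$ for either measure, $Z_N$ for its mass, and $\gamma_N=\nu_N/Z_N$ for the pinning model.

Caravenna and Deuschel [CD08, CD09] analysed zero boundary conditions. They established the localisation transition and the scaling limits, and showed that pairs of adjacent zeros form a renewal process. The result closest to ours is the large deviation principle (LDP) of Adams, Kister and Weber [AKW16, Theorem 1.5] for quadratic $V$.

That paper leaves two questions open. One is the passage to other potentials, conjectured there for bridges without pinning [AKW16, Remark 1.3(b)]. The other is which minimisers of the rate function carry mass in the limit [AKW16, Remark 2.9]. Work of Adams on the second question is announced there, but we know of no written account. For gradient models these problems were treated in [FS04, BFO09] for Gaussian steps and in [FO10] for non-Gaussian steps. Without pinning, sharp asymptotics of the partition function go back to [DH96] and [HV09, Section 2.3].

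We answer both questions. The argument of [AKW16] recentres the field for each set of pinned sites and applies the Gaussian isoperimetric inequality. Neither step is available for general $V$. We use instead a bound on the growth of the transfer kernel that is uniform in the starting point. It allows us to tilt the field away from the zero line while ignoring how it enters the pinned region. We also show that forbidding adjacent zeros strictly lowers the growth rate. This gap gives the polynomial corrections to the LDP which decide between minimisers.

Section 1.2 states the large deviation results, and Section 2 treats the minimisers and their selection. The probabilistic proofs occupy Sections 3 and 4. Appendix A solves the variational problem without pinning, and Appendix B contains a local limit theorem.

### 1.2. Sample path large deviations

#### 1.2.1. Empirical profile

Let $h_N$ and $g_N$ be the linear interpolations on $[0,1]$ of

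$$h_N(k/N)=N^{-2}\phi_k,\qquad g_N(k/N)=N^{-1}\nabla\phi_k .$$

We view $H_N=(h_N,g_N)$ as an element of $\mathcal X=C([0,1];\mathbb R^2)$ with the uniform topology. A function $h\in C^1([0,1])$ is identified with $(h,\dot h)\in\mathcal X$, and

$$U_\delta(h)=\{\|h_N-h\|_\infty<\delta,\ \|g_N-\dot h\|_\infty<\delta\}.$$

Let $\mathcal W$ consist of the $h\in W^{2,1}([0,1])$ with $h(0)=a$, $\dot h(0)=\alpha$ and, in the Dirichlet case, $h(1)=b$, $\dot h(1)=\beta$. The energy is

$$\mathcal E(h)=\int_0^1\Lambda^*(\ddot h(t))\,dt\quad\text{for }h\in\mathcal W,\qquad\mathcal E=\infty\quad\text{on }\mathcal X\setminus\mathcal W.$$

The boundary condition is *admissible* if $\mathcal E\not\equiv\infty$. This is automatic in the free case, and also when the support of $f$ is unbounded in both directions.

#### 1.2.2. Large deviations for integrated random walk bridges

We use Mogulskii's theorem in the following form [DZ98, Section 5.1]. If $X_1,X_2,\dots$ are independent with density $f$, the linear interpolation of $k/n\mapsto(X_1+\dots+X_k)/n$ satisfies the LDP in $C([0,1])$ with speed $n$. The rate function is good. It equals $\int_0^1\Lambda^*(\dot g)$ for absolutely continuous $g$ with $g(0)=0$, and is infinite otherwise. In particular, $\mathcal E$ has compact level sets.

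**Theorem 1.1.** *Let $\varepsilon=0$. For every potential and every admissible boundary condition, $H_N$ satisfies under $\gamma_N$ the LDP in $\mathcal X$ with speed $N$ and good rate function $\mathcal E-\min\mathcal E$.*

The Dirichlet case is the conjecture mentioned above. The free case is essentially [AKW16, Theorem 1.2(a)].

#### 1.2.3. Large deviations for pinning models

Let $Z_{N,\varepsilon}(\mathbf 0)$ be the mass of $\nu_N^{\mathbf r}$ for $\mathbf r=\mathbf 0$. The free energy is

$$\tau=\tau(\varepsilon)=\lim_{N\to\infty}\frac1N\log\frac{Z_{N,\varepsilon}(\mathbf 0)}{Z_{N,0}(\mathbf 0)}\in[0,\infty).\tag{1.1}$$

The limit exists by Lemma 3.3. When $V(0)<\infty$, there is $\varepsilon_c\in(0,\infty)$ such that $\tau>0$ exactly for $\varepsilon>\varepsilon_c$ [CD08, Theorem 1.2]. Define

$$\Sigma(h)=\mathcal E(h)-\tau\,|\{t\in[0,1]:h(t)=0\}|.$$

The Lebesgue measure of the zero set is bounded and upper semicontinuous in $h$, so $\Sigma$ has compact level sets. Our main result is the following.

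**Theorem 1.2.** *Let $\varepsilon>0$ and $I=\Sigma-\min\Sigma$.*

*(a) Suppose that $V$ is superlinear. For every admissible Dirichlet or free boundary condition, $N^{-1}\log Z_N\to-\min\Sigma$. For all open $\mathcal O\subset\mathcal X$ and closed $\mathcal C\subset\mathcal X$,*

$$\liminf_{N\to\infty}\frac1N\log\gamma_N(H_N\in\mathcal O)\ge-\inf_{\mathcal O}I,\qquad\limsup_{N\to\infty}\frac1N\log\gamma_N(H_N\in\mathcal C)\le-\inf_{\mathcal C}I.$$

*(b) Suppose that $V$ is not superlinear. Then there is $\alpha\ne0$ such that $(0,\alpha)$ and $(0,\alpha,0,0)$ are admissible and, for both, the upper bound fails on the event $\{\|h_N\|_\infty\le\delta\}$ for all small $\delta$.*

**Remark 1.3.** Taking $V$ quadratic and projecting onto $h_N$ recovers [AKW16, Theorem 1.5]. Part (b) applies, for example, to

$$f(x)\propto e^{-x^2/2}+\sum_{j\in\mathbb Z\setminus\{0\}}\big(1-e^{j^2}|x-j|\big)^+ .$$

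Thus exponential moments suffice for $\varepsilon=0$ but not for any $\varepsilon>0$. We do not consider a hard wall, or densities for which $\Lambda$ takes the value $\infty$.

## 2. Minimisers of the rate functions

Fix an admissible boundary condition and let $\mathcal M$ be the set of minimisers of $\Sigma$. The energy $\mathcal E$ has a unique minimiser $h^*$. It is $a+\alpha t$ in the free case and is given by Proposition A.2 in the Dirichlet case. If $\tau=0$, or if all boundary data vanish, then $\mathcal M=\{h^*\}$ and the LDP implies $H_N\to h^*$ in probability.

We therefore assume $\tau>0$. Write $\mathbf b=(b,-\beta)$ for the right boundary data in reversed time. Up to time reversal three cases remain:

- **(F)** free, with $\mathbf a\ne\mathbf 0$;
- **(D1)** Dirichlet, with $\mathbf a\ne\mathbf 0$ and $\mathbf b=\mathbf 0$;
- **(D2)** Dirichlet, with $\mathbf a\ne\mathbf 0$ and $\mathbf b\ne\mathbf 0$.

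### 2.1. The set of minimisers

A *double zero* of $h$ is a point where $h=\dot h=0$. For $\mathbf a\ne\mathbf 0$ and $\ell>0$, let $E_{\mathbf a}(\ell)$ be the infimum of $\int_0^\ell\Lambda^*(\ddot h)$ over functions with $(h(0),\dot h(0))=\mathbf a$ and a double zero at $\ell$. With the column vector $v(t)=(1,t)$, the condition at $\ell$ reads

$$\int_0^\ell\ddot h\,v\,dt=z:=(-\alpha,a).$$

If $E_{\mathbf a}(\ell)<\infty$, Proposition A.2 gives a unique optimiser, which we call the *arm* of length $\ell$. It satisfies $\ddot h(t)=\Lambda'(\theta(\ell)\cdot v(t))$ for some $\theta(\ell)\in\mathbb R^2$. Put

$$\lambda^0(\ell)=\theta(\ell)\cdot v(0),\qquad\lambda(\ell)=\theta(\ell)\cdot v(\ell),\qquad\Gamma(\ell)=\int_0^\ell\Lambda''(\theta(\ell)\cdot v)\,vv^{\mathsf T}dt .$$

By the same proposition, $G_{\mathbf a}(\ell):=E_{\mathbf a}(\ell)+\tau\ell$ is real analytic where it is finite, and

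$$G_{\mathbf a}'(\ell)=\tau-\Lambda(\lambda(\ell)).\tag{2.1}$$

Let $h_\ell$ be the arm extended by zero. For $\ell+r<1$, let $h_{\ell,r}$ consist of the $\mathbf a$-arm on $[0,\ell]$, zero on $[\ell,1-r]$, and the reversed $\mathbf b$-arm on $[1-r,1]$. The next statement extends [AKW16, Propositions 2.1 and 2.6].

**Proposition 2.1.** *The set $\mathcal M$ is finite, and its elements have the following form.*

- *(F): $h^*$, or $h_\ell$ with $\ell<1$ a local minimum point of $G_{\mathbf a}$.*
- *(D1): $h_\ell$ with $\ell$ a minimum point of $G_{\mathbf a}$ on $(0,1]$.*
- *(D2): $h^*$, or $h_{\ell,r}$ with $\ell+r<1$ and $\ell,r$ local minimum points of $G_{\mathbf a},G_{\mathbf b}$.*

*Moreover $\Sigma(h^*)=\mathcal E(h^*)$, $\Sigma(h_\ell)=G_{\mathbf a}(\ell)-\tau$ and $\Sigma(h_{\ell,r})=G_{\mathbf a}(\ell)+G_{\mathbf b}(r)-\tau$.*

### 2.2. Concentration of measures

Consider an arm of a minimiser, with length $\ell$ and associated function $G$. Its *order* is the least $p\ge1$ with $G^{(p)}(\ell)\ne0$. By (2.1) we have $\Lambda(\lambda(\ell))\ge\tau$, with equality if $p\ge2$. The order is even unless $\ell=1$, which can only happen in case (D1).

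Isolated zeros of the field near the end of an arm contribute the factor

$$\kappa(\lambda)=1+\varepsilon\sum_{j\ge2}\int\prod_{k=0}^{j-1}f_\lambda(\Delta\phi_k)\prod_{k=1}^{j-1}\pi(d\phi_k).$$

Here $\phi_{-1}=\phi_0=\phi_j=0$, and the integral is restricted to paths with no two adjacent zeros among $\phi_0,\dots,\phi_j$. For superlinear $V$, Lemma 4.1 shows that $\kappa(\lambda)<\infty$ when $\Lambda(\lambda)\ge\tau$. To the arm we attach the number

$$w=\frac{\kappa(\lambda(\ell))\,e^{\Lambda(\lambda^0(\ell))/2}}{\sqrt{\det\Gamma(\ell)}}\int_{\mathbb R}\exp\Big(-\frac{|G^{(p)}(\ell)\,x^p|}{p!}\Big)dx,\tag{2.2}$$

halved if $\ell=1$. For a minimiser $h$ of the form $h_\ell$ or $h_{\ell,r}$, let $w(h)$ be the product of these numbers over its one or two arms. Let $\iota(h)$ be the sum of $1+1/p$ over its arms.

**Theorem 2.2.** *Let $V$ be superlinear and $\tau>0$.*

*(a) Let $h\in\mathcal M$ be of the form $h_\ell$ or $h_{\ell,r}$, with arms of order at least two. For every sufficiently small $\delta>0$,*

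$$\nu_N(U_\delta(h))\sim C_*\,w(h)\,N^{-\iota(h)}e^{-N\Sigma(h)} .$$

*The constant $C_*\in(0,\infty)$ depends only on $V$, $\varepsilon$ and the case (F), (D1) or (D2).*

*(b) In cases (F) and (D2), if $h^*\in\mathcal M$ then $H_N\to h^*$ in $\gamma_N$-probability.*

*(c) In all other situations, let $\mathcal M_0$ be the set of minimisers with the smallest value of $\iota$. The law of $H_N$ converges weakly to*

$$\sum_{h\in\mathcal M_0}w(h)\,\delta_h\Big/\sum_{h\in\mathcal M_0}w(h).$$

No non-degeneracy of the minimisers is required. For the Gaussian model the theorem resolves the threefold and fivefold ties found in [AKW16].

**Corollary 2.3.** *Let $f$ be the standard normal density and $\tau>0$. For $q>0$ set*

$$a=q^2\sqrt{96\tau},\qquad\alpha=-q\sqrt{96\tau},\qquad\ell_1=(6-2\sqrt3)q,\qquad\ell_2=(6+2\sqrt3)q .$$

*Define $P_1,P_2$ by $P_1+P_2=1$ and $P_1/P_2=(2+\sqrt3)^{1/2}e^{4\sqrt3\,\tau}$.*

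*(a) In the free case the limit law is $P_1\delta_{h_{\ell_1}}+P_2\delta_{h_{\ell_2}}$ for $q<1/24$. For $q=1/24$ there are three minimisers and $H_N\to h^*$.*

*(b) For $\mathbf r=(a,\alpha,a,-\alpha)$ the limit law is $\sum_{i,j=1}^2P_iP_j\,\delta_{h_{\ell_i,\ell_j}}$ for $q<q_*:=(3-\sqrt6)/24$. For $q=q_*$ there are five minimisers and $H_N\to h^*$.*

### 2.3. Proofs: Variational analysis

**Lemma 2.4.** *Suppose $\ddot h=\Lambda'(\theta\cdot v)$ on an interval, $h\not\equiv0$, and $h$ has a double zero. Then $h$ has at most one other zero, and such a zero is simple.*

*Proof.* We have $\theta\ne0$, since otherwise $h$ is affine and vanishes identically. As $\Lambda'$ vanishes only at $0$, the function $\ddot h$ has at most one zero. By Rolle's theorem, two further zeros of $h$, or one further double zero, would give three zeros of $\dot h$ and hence two of $\ddot h$. ∎

*Proof of Proposition 2.1.* The arms and $h^*$ are analytic and not identically zero, so they have finitely many zeros. This gives the stated values of $\Sigma$.

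Let $h\in\mathcal M$. Its simple zeros are isolated, hence countable. Suppose that $h$ has no double zero in $[0,1)$ in cases (F) and (D1), or at most one double zero in case (D2). Then $\Sigma(h)=\mathcal E(h)\ge\mathcal E(h^*)=\Sigma(h^*)$, so $h=h^*$. In case (D1) this profile is $h_1$.

Otherwise let $\ell>0$ be the first double zero. In cases (F) and (D1),

$$\Sigma(h)\ge E_{\mathbf a}(\ell)+\int_\ell^1\Lambda^*(\ddot h)\,dt-\tau(1-\ell)\ge\Sigma(h_\ell),$$

and equality forces $h=h_\ell$. In case (D2) the same argument with the last double zero $1-r$ gives $h=h_{\ell,r}$. Varying the lengths gives the stated minimality properties.

It remains to prove finiteness. The arm lengths lie in $\{\ell\in(0,1]:E_{\mathbf a}(\ell)\le\min\Sigma+\tau\}$, or in the analogous set for $\mathbf b$. This set is compact. Indeed, if $\ell_n$ lies in it and $\ell_n\to\ell$, a subsequence of $h_{\ell_n}$ converges in $C^1$. The limit obeys the same energy bound and has a double zero at $\ell$, and $\ell>0$ because $\mathbf a\ne\mathbf 0$.

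Since $E_{\mathbf a}$ is non-increasing, the open set where it is finite is a half-line. There $G_{\mathbf a}$ is analytic, and it is non-constant because $G_{\mathbf a}(\ell)\ge\tau\ell$. Its critical points are therefore isolated and of finite order. ∎

*Proof of Corollary 2.3, given Theorem 2.2.* Here $\Lambda(\lambda)=\lambda^2/2$, $\det\Gamma(\ell)=\ell^4/12$ and $\theta(\ell)=\Gamma(\ell)^{-1}z$. Hence

$$E_{\mathbf a}(\ell)=\frac{6a^2+6a\alpha\ell+2\alpha^2\ell^2}{\ell^3},\qquad\lambda^0(\ell)=-\frac{6a+4\alpha\ell}{\ell^2}.$$

Inserting $a$ and $\alpha$ gives

$$G_{\mathbf a}(\ell)=24\tau q+\tau\ell^{-3}(\ell-\ell_1)^2(\ell-\ell_2)^2 .$$

For $q\le1/24$ we have $2\ell_2<1$. In (a) we therefore compare $\Sigma(h_{\ell_i})=\tau(24q-1)$ with $\Sigma(h^*)=0$. In (b) we compare $\Sigma(h_{\ell_i,\ell_j})=\tau(48q-1)$ with $\Sigma(h^*)=2\alpha^2=192\tau q^2$. This identifies $\mathcal M$ and the two thresholds.

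Both arms have order two, with $G_{\mathbf a}''(\ell_i)=2\tau(\ell_2-\ell_1)^2\ell_i^{-3}$. They have the same value of $\kappa$, because $|\lambda(\ell_i)|=\sqrt{2\tau}$ and $\kappa$ is even. Thus (2.2) is proportional to $\ell_i^{-1/2}\exp(\lambda^0(\ell_i)^2/4)$. Finally, $\ell_2/\ell_1=2+\sqrt3$ and $\lambda^0(\ell_i)^2/4=\tau(6\pm\sqrt3)^2/6$, with the upper sign for $i=1$. ∎

## 3. Proofs: Large deviation principles

The *state* of a path at time $k$ is $(\phi_{k-1},\phi_k)$, and $o=(0,0)$. Site $k$ is *pinned* if $\phi_k=0$. Step $k$ leads from time $k$ to time $k+1$ and has weight $f(\Delta\phi_k)\pi(d\phi_{k+1})$. The corresponding transfer kernel is

$$TF(x_1,x_2)=\int f(y-2x_2+x_1)F(x_2,y)\,\pi(dy).$$

For a positive kernel $S$ put $\|S\|=\sup_xS1(x)$, so that $\|T\|\le1+\varepsilon\|f\|_\infty$.

The word *bridge* always refers to a path without pinning between prescribed states at times $i$ and $j$. Its weight is $\prod_{k=i}^{j-1}f(\Delta\phi_k)\prod_{k=i+1}^{j-2}d\phi_k$. If $Q_n(x,y)$ is the total weight of the $n$-step bridges from $x$ to $y$, then

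$$T^n(x,dy)\ge Q_n(x,y)\,\pi^{\otimes2}(dy),\qquad T^2(x,dy)\le\|f\|_\infty^2\,\pi^{\otimes2}(dy).\tag{3.1}$$

Summation by parts gives

$$\sum_{k=i}^{j-1}\Delta\phi_k=\nabla\phi_j-\nabla\phi_i,\qquad\sum_{k=i}^{j-1}(k-i)\Delta\phi_k=(j-i)\nabla\phi_j-\phi_j+\phi_i .\tag{3.2}$$

Given the state at time $i$, these two sums and the state at time $j$ determine each other, and the Jacobian has modulus one. Constants $c,C$ may change from line to line.

### 3.1. Lower bounds for bridges

In this subsection $V$ is any potential.

**Lemma 3.1.** *There are $c_0,C_0,n_0>0$ with the following property. Let $x,y$ be states at times $0$ and $n\ge n_0$, and let $S_0,S_1$ be the values they prescribe for the sums in (3.2). If $|S_0|\le c_0n$ and $|S_1|\le c_0n^2$, then the bridges from $x$ to $y$ with $\max_k|\Delta\phi_k|\le C_0$ have weight at least $e^{-C_0n}$.*

*Proof.* Since $f$ is continuous and centred, there are $x_-<0<x_+$ and $\rho,c>0$ such that $f\ge c$ within distance $5\rho$ of $x_\pm$. Set $\zeta_k=x_-$ if $\zeta_0+\dots+\zeta_{k-1}>0$, and $\zeta_k=x_+$ otherwise. The partial sums are bounded, so $\sum_{k<n}\zeta_k=O(1)$ and $\sum_{k<n}k\zeta_k=O(n)$.

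The matrices $n^{-1}\sum_{k<n}v(k/n)v(k/n)^{\mathsf T}$ have an invertible limit. Hence there is $\vartheta\in\mathbb R^2$ with $|\vartheta|\le C(c_0+1/n)$ such that $\xi_k=\zeta_k+\vartheta\cdot v(k/n)$ satisfies $\sum\xi_k=S_0$ and $\sum k\xi_k=S_1$. For small $c_0$ and large $n_0$ we have $|\xi_k-\zeta_k|\le\rho$.

The path from $x$ with second differences $\xi_k$ ends at $y$. Moving each of $\phi_1,\dots,\phi_{n-2}$ by at most $\rho$ changes the second differences by at most $4\rho$. These bridges have weight at least $c^n(2\rho)^{n-2}$. ∎

A path *follows $h$ within $\delta$* on a set of times if $|N^{-2}\phi_k-h(k/N)|<\delta$ and $|N^{-1}\nabla\phi_k-\dot h(k/N)|<\delta$ at these times. Where necessary, $h$ is extended to a $C^1$ function on $\mathbb R$.

**Lemma 3.2.** *Let $0\le s<t\le1$ and $h\in W^{2,1}([s,t])$ with $\int_s^t\Lambda^*(\ddot h)<\infty$. Let $i/N\to s$ and $j/N\to t$. Prescribe states at times $i,j$ whose rescaled heights and slopes converge to those of $h$ at $s,t$. For every $\delta>0$, the bridges that follow $h$ within $\delta$ on $[i,j]$ have weight at least*

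$$\exp\Big(-N\int_s^t\Lambda^*(\ddot h)-o(N)\Big).$$

*The same bound holds for unpinned paths with a free right end.*

*Proof.* The last assertion is Mogulskii's lower bound, since control of the slope gives control of the height.

For bridges we first reduce to functions that are affine near $t$. Replace $\ddot h$ by zero on $[t-\eta,t]$, and restore $\int_s^t\ddot h\,v$ by applying Lemma A.1 on $[s,(s+t)/2]$. The new function has the same heights and slopes at $s$ and $t$. As $\eta\to0$ it converges to $h$ in $C^1$, and its energy converges to that of $h$.

Now let $h$ be affine near $t$. Take $\eta$ small, $n=\lceil\eta N\rceil$ and $\delta'=c_0\eta^2/2$. By the free-end bound, the paths that follow $h$ within $\delta'$ on $[i,j-n]$ have at least the asserted weight. For each of them, the last $n$ steps must produce

$$|S_0|\le(\delta'+o(1))N,\qquad|S_1|\le(\delta'+o(1))N^2 .$$

Lemma 3.1 completes the path at the cost of a factor $e^{-C_0n}$, and the completed path follows $h$ within $C\eta$. Let $\eta\to0$. ∎

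### 3.2. The transfer kernel

Let $\varepsilon>0$ and $u_n=T^n(o,\{o\})$, so that $u_{N+1}=\varepsilon^2Z_{N,\varepsilon}(\mathbf 0)$. We call a path from $o$ to $o$ a *loop*.

**Lemma 3.3.** *For every potential the limit (1.1) exists, $n^{-1}\log u_n\to\tau$, and $u_n\le e^{\tau n}$. For every $\tau'<\tau$ there is $R$ such that, for large $n$, the $n$-step loops with $\max|\phi_k|\le R$ have weight at least $e^{\tau'n}$.*

*Proof.* Lemma 3.2 with $h=0$ and the bound $Z_{N,0}(\mathbf 0)\le\|f\|_\infty^2$ give $N^{-1}\log Z_{N,0}(\mathbf 0)\to0$. We have $u_{n+m}\ge u_nu_m$ and $u_n\le\|T\|^n$, and $u_n>0$ for $n\ge n_0$ by Lemma 3.1. Fekete's lemma gives the first assertions.

Choose $L$ with $u_L/2>e^{\tau'L}$. Then choose $R$ so that the loops bounded by $R$ carry at least half of $u_n$ for $n=L$ and for $n_0\le n\le n_0+L$. Concatenate loops of length $L$ and one loop of length in $[n_0,n_0+L]$. ∎

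Let $\check TF=T(1_{\{o\}^c}F)$ be the kernel killed at $o$. The renewal structure behind part (c) below is that of [CD08]. The point of (a) and (b) is that they are uniform in the initial state.

**Proposition 3.4.** *Let $V$ be superlinear.*

*(a) For every $s>\tau$ we have $\|T^n\|\le C_se^{sn}$.*

*(b) If $\tau>0$, there is $\check\tau<\tau$ with $\|\check T^n\|\le Ce^{\check\tau n}$.*

*(c) If $\tau>0$, then $e^{-\tau n}u_n\to u_\infty$ and $e^{-\tau n}T^n1(o)\to u_\infty^{\rm f}$, and both limits lie in $(0,\infty)$.*

*Proof.* **Steep zeros.** Fix $\sigma>0$. Let $f^{[j]}$ be the density of $X_1+2X_2+\dots+jX_j$. It is the convolution of $f$ with a probability measure. Since $f$ vanishes at infinity, so does $f^{[j]}$, and $f^{[j]}\le\|f\|_\infty$.

The $j$-step paths whose first pinned site after time $0$ is $j$ have weight at most $\varepsilon\|f\|_\infty$ from any state. From the state $(y,0)$ their weight is $\varepsilon f^{[j]}(jy)$. By dominated convergence we can choose $R$ with

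$$\varepsilon\sum_{j\ge1}e^{-\sigma j}\sup_{|y|>R}f^{[j]}(jy)\le\tfrac12 .$$

Let $B=[-R,R]\times\{0\}$ and $T_BF=T(1_{B^c}F)$. We expand according to the pinned sites, noting that the final unpinned stretch has mass one. For every $x$ this gives

$$\sum_{n\ge0}e^{-\sigma n}T_B^n1(x)\le\frac1{1-e^{-\sigma}}\Big(1+\frac{\varepsilon\|f\|_\infty}{e^\sigma-1}\sum_{i\ge0}2^{-i}\Big).$$

Hence

$$\|T_B^n\|\le Ce^{\sigma n}.\tag{3.3}$$

**Comparison with loops.** By Lemma 3.1 there is $L$ such that $Q_L\ge c>0$ on $B\times B$. Since $o\in B$, (3.1) implies

$$\int_B\pi^{\otimes2}(dx)\,T^j(x,B)\le Cu_{j+2L}\qquad(j\ge0).$$

Split an $n$-step path at its first and last visits $k\le l$ to $B$ during $[2,n]$. Paths with no such visit have weight at most $Ce^{\sigma n}$. By (3.3) and the second bound in (3.1), the first $k$ steps produce a measure on $B$ bounded by $Ce^{\sigma k}\pi^{\otimes2}$. Therefore

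$$\|T^n\|\le Ce^{\sigma n}+C\sum_{2\le k\le l\le n}e^{\sigma k}\,u_{l-k+2L}\,e^{\sigma(n-l)}.$$

Writing $\hat u(s)=\sum_{n\ge0}e^{-sn}u_n\ge1$, we obtain

$$\sum_{n\ge0}e^{-sn}\|T^n\|\le Ce^{2Ls}\hat u(s)\qquad(s\ge2\sigma),\tag{3.4}$$

with $C$ independent of $s$. For $s>\tau$ we have $\hat u(s)<\infty$, and the choice $\sigma=s/2$ proves (a).

**The gap.** Let $\tau>0$ and $\sigma=\tau/2$. For $n\ge1$ let $F_n(x)$ be the weight of the paths from $x$ whose first visit to $o$ at a positive time occurs at time $n$. Put $\hat F_x(s)=\sum_ne^{-sn}F_n(x)$. Then

$$\sum_{n\ge1}e^{-sn}T^n(x,\{o\})=\hat F_x(s)\hat u(s).$$

Dividing (3.4) by $\hat u(s)$ and letting $s\downarrow\tau$ gives $\sup_x\hat F_x(\tau)<\infty$.

For $y\in B$ we have $\sum_{j=1}^LF_j(y)u_{L-j}=T^L(y,\{o\})\ge c$, so $\sum_{j=1}^LF_j$ is bounded below on $B$. Since $F_{n+j}=\check T^nF_j$, it follows that $\check T^n(x,B)\le C\sum_{j=1}^LF_{n+j}(x)$. Thus $\sum_ne^{-\tau n}\check T^n(x,B)$ is bounded in $x$. Splitting at the last visit to $B$ gives

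$$\check T^n1(x)\le\|T_B^n\|+\sum_{l=1}^n\check T^l(x,B)\,\|T_B^{n-l}\|.$$

By (3.3), the function $\chi=\sum_{n\ge0}e^{-\tau n}\check T^n1$ therefore satisfies $1\le\chi\le K$ for some finite $K>1$. Now

$$e^{-\tau}\check T\chi=\chi-1\le(1-1/K)\chi .$$

Iteration gives $\|\check T^n\|\le Ke^{\tau n}(1-1/K)^n$, which is (b).

**Renewal.** By (b), $\hat F_o$ is finite and continuous near $\tau$. The series $\hat u=\sum_{i\ge0}\hat F_o^{\,i}$ converges for $s>\tau$ and diverges for $s<\tau$, so $\hat F_o(\tau)=1$. The law $(e^{-\tau n}F_n(o))_{n\ge1}$ has finite mean, and it is aperiodic since $u_n>0$ for large $n$. By the renewal theorem [Fe68, Chapter XIII], $e^{-\tau n}u_n$ converges to the reciprocal of this mean. The second limit follows by dominated convergence from $T^n1(o)=\sum_{j=0}^nu_{n-j}\check T^j1(o)$. ∎

### 3.3. Proof of the lower bound in Theorems 1.1 and 1.2

We show that for every potential, every $h$ with $\Sigma(h)<\infty$ and every $\delta>0$,

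$$\liminf_{N\to\infty}N^{-1}\log\nu_N(U_\delta(h))\ge-\Sigma(h).\tag{3.5}$$

For $\varepsilon=0$ this is Lemma 3.2. For $\varepsilon>0$ we follow the scheme of [AKW16]: simplify the zero set, then cut the path at visits to $o$.

**Reduction to finitely many intervals.** The complement of the set of double zeros of $h$ has countably many components. Keep finitely many, including any that contain $0$ or $1$, and replace $h$ by zero on the others. The result lies in $\mathcal W$, and $\Sigma$ does not increase. On a discarded component $J$ we have $|h|,|\dot h|\le\int_J|\ddot h|$, so the result converges to $h$ in $C^1$ as more components are kept.

We may thus assume that $[0,1]$ is divided at finitely many double zeros $t_i\in(0,1)$ into intervals of two kinds. On those of the first kind $h=0$. On those of the second kind $h$ has countably many zeros.

**Factorisation.** Restrict to paths that visit $o$ at the times $\lfloor Nt_i\rfloor$. Up to a fixed power of $\varepsilon$, the weight factorises over the intervals. If an interval of the first kind contains an endpoint with prescribed data, the prescribed state is $o$. So we may use the bounded loops of Lemma 3.3 on all intervals of the first kind, and Lemma 3.2 with $\delta/2$ on the others. For large $N$ the resulting paths lie in $U_\delta(h)$. Multiplying the bounds and letting $\tau'\uparrow\tau$ proves (3.5). ∎

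### 3.4. Proof of the upper bound in Theorems 1.1 and 1.2

Assume that $\varepsilon=0$ or that $V$ is superlinear. For $\varepsilon=0$ the bound of Proposition 3.4(a) holds trivially, because $\|T^n\|=1$.

**Lemma 3.5.** *For every $h\in\mathcal W$,*

$$\lim_{\delta\downarrow0}\limsup_{N\to\infty}N^{-1}\log\nu_N(U_\delta(h))\le-\Sigma(h).$$

*Suppose also that $\tau>0$ and that $h$ vanishes on an interval $J_0$. If $U_\delta(h)$ is restricted to paths avoiding $o$ at all times in $NJ_0$, the bound improves to $-\Sigma(h)-(\tau-\check\tau)|J_0|$.*

*Proof.* Let $J$ be a finite union of closed intervals in $(0,1)\cap\{h\ne0\}$, and let $\mu$ be a step function on $J$. For small $\delta$ and large $N$, paths in $U_\delta(h)$ have $\phi_{k+1}\ne0$ whenever $k/N\in J$. By the first identity in (3.2) they also satisfy

$$\sum_{k/N\in J}\mu(k/N)\Delta\phi_k\ge N\Big(\int_J\mu\ddot h-C_\mu\delta\Big).$$

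Apply the exponential Chebyshev inequality and integrate from right to left. A step with $k/N\in J$ carries no atom and contributes $e^{\Lambda(\mu(k/N))}$, whatever the current state. The other steps form a bounded number of blocks, and a block of length $n$ contributes at most $\|T^n\|$. In the Dirichlet case the last two steps contribute at most $\|f\|_\infty^2$ instead. By Proposition 3.4(a), the limit in the lemma is at most

$$-\int_J\big(\mu\ddot h-\Lambda(\mu)\big)+\tau(1-|J|).$$

Fix a partition of $J$ into intervals and optimise the value of $\mu$ on each. The integral becomes $\int_J\Lambda^*(\bar g)$, where $\bar g$ is the piecewise average of $\ddot h$. As the mesh tends to zero, $\bar g\to\ddot h$ almost everywhere. By Fatou's lemma we may replace the integral by $\int_J\Lambda^*(\ddot h)$.

Now let $J$ increase to $(0,1)\cap\{h\ne0\}$. Since $\ddot h=0$ almost everywhere on $\{h=0\}$ and $\Lambda^*(0)=0$, the bound tends to $-\Sigma(h)$. For the second assertion, treat the steps in $NJ_0$ as a separate block and use Proposition 3.4(b) on it. ∎

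**Lemma 3.6.** *There is $\Psi:\mathbb R\to[0,\infty]$ with $\Psi(x)/|x|\to\infty$ such that the events $\Omega_M=\{\sum_{k=0}^N\Psi(\Delta\phi_k)\le MN\}$ satisfy $\nu_N(\Omega_M^c)\le C^Ne^{-MN/2}$ for all $M>0$ and $N\ge3$.*

*Proof.* If $V$ is superlinear, take $\Psi=V^+/2$. Then $e^{\Psi}f\le\max(f,\sqrt f)$ is bounded and integrable. Each step therefore contributes at most a constant to $\int e^{\sum\Psi(\Delta\phi_k)}d\nu_N$, and Chebyshev's inequality applies.

If $\varepsilon=0$, define

$$e^{\Psi(x)}=1+\sum_{j\ge1}2^{-j}e^{j|x|}\big/\mathbb Ee^{j|X_1|},$$

so that $\int e^\Psi f=2$. The free case is immediate. In the Dirichlet case, on $\Omega_M^c$ the sum over $0\le k\le N-2$ or the sum over $2\le k\le N$ exceeds $MN/2$. Bound the two omitted factors $f$ by $\|f\|_\infty^2$. The other $N-1$ second differences are then integrated as independent variables with density $f$, and Chebyshev's inequality applies again. ∎

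**Conclusion.** For each $\eta>0$ there is $K_\eta$ with $|x|\le\eta\Psi(x)+K_\eta$. On $\Omega_M$ this gives

$$\int_A|\dot g_N|\le\eta M+K_\eta|A|\quad\text{for Borel }A\subset[0,1],\qquad\frac{|\Delta\phi_N|}N\le\eta M+\frac{K_\eta}N .$$

So the $g_N$ are uniformly absolutely continuous, with $g_N(0)=\alpha$. In the Dirichlet case $g_N(1)\to\beta$. Also $\dot h_N(t)=g_N(\lceil Nt\rceil/N)$ almost everywhere. By the Arzelà–Ascoli theorem there is a compact set $\mathcal K_M\subset\mathcal W$, every neighbourhood of which contains $H_N(\Omega_M)$ for large $N$.

Given a closed set $\mathcal C$, cover $\mathcal C\cap\mathcal K_M$ by finitely many balls centred in it. By Lemma 3.5 the radii can be chosen so that the exponential rate of the ball around $h$ is at most $-\min(\Sigma(h),M)+1/M$. For large $N$ the corresponding events cover $\{H_N\in\mathcal C\}\cap\Omega_M$. Using Lemma 3.6 and letting $M\to\infty$, we get

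$$\limsup_{N\to\infty}N^{-1}\log\nu_N(H_N\in\mathcal C)\le-\inf_{\mathcal C}\Sigma .\tag{3.6}$$

Applied to the whole space, (3.5) and (3.6) give $N^{-1}\log Z_N\to-\min\Sigma$. Division by $Z_N$ proves Theorems 1.1 and 1.2(a). ∎

### 3.5. Proof of Theorem 1.2(b)

If $V$ is not superlinear, the open set $O=\{x:f(x)>e^{-K|x|}\}$ is unbounded for some $K$. After replacing $\phi$ by $-\phi$ if necessary, it is unbounded above. We use the Baire category argument of the Croft–Kingman lemma [Ki63].

For $0<s<t$ and any $n$, the set $\bigcup_{N\ge n}(Ns,Nt)$ contains a half-line and so meets $O$. Hence each open set $\bigcup_{N\ge n}N^{-1}O$ is dense in $(0,\infty)$. By Baire's theorem there are arbitrarily small $x>0$ with $Nx\in O$ for infinitely many $N$. Put $\alpha=-x$, with $x$ so small that $\alpha t(1-t)^2$ has finite energy. Both boundary conditions are then admissible.

For these $N$, pinning site $1$ has weight $\varepsilon f(Nx)\ge\varepsilon e^{-KNx}$ and leads to $o$. Continue with a bounded loop from Lemma 3.3. Since $Z_N\le C^N$, we obtain

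$$\limsup_{N\to\infty}N^{-1}\log\gamma_N(\|h_N\|_\infty\le\delta)\ge-C'$$

with $C'$ independent of $\delta$. On the other hand, the level sets of $I$ are compact, and all their elements satisfy $\dot h(0)=\alpha\ne0$. So $\inf\{I(h):\|h\|_\infty\le\delta\}\to\infty$ as $\delta\to0$, and the upper bound fails. ∎

## 4. Proofs: Concentration of measures

Here $V$ is superlinear and $\tau>0$. As in [BFO09, FO10], we compare polynomial prefactors by splitting at the first and last renewal. The additional difficulty is that the field can have isolated zeros before its first visit to $o$. These occur near the end of an arm and at points where the arm crosses the axis.

### 4.1. Zeros near the end of an arm

Let $\omega_j(dy)=\check T^j(o,dy\times\{0\})$, so that $\omega_0=\delta_0$. By (3.2),

$$\kappa(\lambda)=\sum_{j\ge0}e^{-j\Lambda(\lambda)}\int e^{-\lambda y}\,\omega_j(dy).\tag{4.1}$$

**Lemma 4.1.** *If $\Lambda(\lambda)\ge\tau$, there are $\lambda_-<\lambda<\lambda_+$ such that, with $\Lambda_-=\min_{[\lambda_-,\lambda_+]}\Lambda$,*

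$$\sum_{j\ge0}e^{-j\Lambda_-}\int\big(e^{-\lambda_-y}+e^{-\lambda_+y}\big)\,\omega_j(dy)<\infty .\tag{4.2}$$

*Proof.* Fix $\mu\in\mathbb R$ and $j\ge1$. For a path counted in $\omega_j(dy)$, let $i\ge0$ be the last zero before $j$. Put $\mu_k=\mu(k-i)/(j-i)$. Since $\phi_i=\phi_j=0$, the second identity in (3.2) gives

$$-\mu y=\mu\nabla\phi_j=\sum_{k=i}^{j-1}\mu_k\Delta\phi_k .$$

Convexity and $\Lambda(0)=0$ give $\sum_{k=i}^{j-1}\Lambda(\mu_k)\le(j-i)\Lambda(\mu)/2$.

After tilting, the steps $i,\dots,j-2$ integrate to one. The last step contributes at most $\varepsilon\sup_{|\mu'|\le|\mu|}\|f_{\mu'}\|_\infty$, which is finite because $V$ is superlinear. Applying Proposition 3.4(b) to the first $i$ steps, we find

$$\int e^{-\mu y}\omega_j(dy)\le C_\mu\sum_{i=0}^{j-1}e^{\check\tau i+(j-i)\Lambda(\mu)/2}.$$

Now choose $\lambda_\pm$ so close to $\lambda$ that $\Lambda_-$ exceeds $\check\tau$ and $\Lambda(\lambda_\pm)/2$. ∎

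### 4.2. The weight of one arm

Fix an arm of a minimiser, with boundary data $\mathbf a$ and length $\ell$. Write $E=E_{\mathbf a}$ and $x_N=(aN^2-\alpha N,aN^2)$. For $\rho>0$ and $|m/N-\ell|\le\rho/2$, consider the $m$-step paths from $x_N$ that first visit $o$ at time $m$. Call a pinned site *early* if it lies in $[1,m-\rho N)$.

Let $A_m$ be the weight of those paths that have no early pinned site. Let $A_m^\delta$ be the weight of those that have an early pinned site and follow the arm within $\delta$ on $[0,m-\rho N]$.

**Proposition 4.2.** *There are $\rho,C>0$ such that, for all small $\delta$, all large $N$ and $|m/N-\ell|\le\rho/2$,*

$$A_m\le CN^{-2}e^{-NE(m/N)},\qquad A_m^\delta\le C\delta^2N^{-2}e^{-NE(m/N)}.\tag{4.3}$$

*If moreover $m/N\to\ell$, then*

$$N^2e^{NE(m/N)}A_m\to\frac{\varepsilon^2\kappa(\lambda(\ell))}{2\pi\sqrt{\det\Gamma(\ell)}}\exp\Big(\frac{\Lambda(\lambda^0(\ell))-\Lambda(\lambda(\ell))}2\Big).\tag{4.4}$$

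*Proof.* By Lemma 2.4 the arm has at most one zero $t_0$ in $[0,\ell)$, and it is simple. Put $s=m/N$ and $\mu_k=\theta(s)\cdot v(k/N)$. Choose $\rho<\ell/4$ so small that:

- $E$ is finite on $[\ell-\rho,\ell+\rho]$;
- $t_0<\ell-4\rho$, if $t_0$ exists;
- $\mu_k\in[\lambda_-,\lambda_+]$ for $m-\rho N\le k\le m$, where $\lambda_\pm$ come from Lemma 4.1 with $\lambda=\lambda(\ell)$.

**Tilting.** By (3.2), every path from $x_N$ to $o$ satisfies $\sum_{k<m}v(k/N)\Delta\phi_k=Nz$. Hence

$$\prod_{k<m}f(\Delta\phi_k)=D_m\prod_{k<m}f_{\mu_k}(\Delta\phi_k),\qquad D_m=\exp\Big(-N\theta(s)\cdot z+\sum_{k<m}\Lambda(\mu_k)\Big).$$

By (A.1) and the trapezoidal rule, uniformly in $m$,

$$D_m=\exp\Big(-NE(s)+\tfrac12\Lambda(\lambda^0(s))-\tfrac12\Lambda(\lambda(s))+O(1/N)\Big).\tag{4.5}$$

Write $\widetilde Q_{i,j}$ for the total weight of the bridges between times $i$ and $j$, with $f_{\mu_k}$ in place of $f$ at step $k$.

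**No early pinned site.** Let $m-1-j$ be the first pinned site in $[m-\rho N,m]$, and let $y=\phi_{m-j}$. Read backwards, the last $j$ steps form a path counted in $\omega_j(dy)$. Since $\mu_k$ is affine in $k$, (3.2) gives $\sum_{k=m-j}^{m-1}\mu_k\Delta\phi_k=-\mu_{m-1-j}\,y$. The tilted weight of these steps is therefore

$$\widetilde\omega_j(dy)=\exp\Big(-\mu_{m-1-j}\,y-\sum_{k=m-j}^{m-1}\Lambda(\mu_k)\Big)\omega_j(dy).$$

Including a factor $\varepsilon^2$ for the sites $m-1$ and $m$, we have

$$A_m=\varepsilon^2D_m\sum_{0\le j\le\rho N-1}\int\widetilde Q_{0,m-j}\big(x_N,(0,y)\big)\,\widetilde\omega_j(dy).\tag{4.6}$$

The measures $\widetilde\omega_j$ are dominated by those summed in (4.2). Proposition B.1 gives $\widetilde Q_{0,m-j}\le CN^{-2}$. This proves the first bound in (4.3).

For fixed $j$ and $y$, the bridge in (4.6) prescribes the value $Nz+O(1)$ for $\sum_{k<m-j}v(k/N)\Delta\phi_k$. By (A.1), the tilted mean of this sum is also $Nz+O(1)$. If $m/N\to\ell$, Proposition B.1 therefore yields

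$$N^2\widetilde Q_{0,m-j}\big(x_N,(0,y)\big)\to\big(2\pi\sqrt{\det\Gamma(\ell)}\big)^{-1}.$$

Dominated convergence in (4.6), together with (4.1) and (4.5), proves (4.4).

**An early pinned site.** Consider a path counted in $A_m^\delta$. An early pinned site $k$ satisfies $k/N\le\ell-\rho/2$ and $|h_\ell(k/N)|<\delta$. For small $\delta$ this forces $t_0$ to exist and $|k/N-t_0|\le C\delta$. In this window the slope of the path has the sign of $\dot h_\ell(t_0)$, so the path has at most one zero there. If $t_0=0$, that zero is $\phi_0$, and $A_m^\delta=0$.

If $t_0>0$, there is exactly one early pinned site $k$. It has at most $C\delta N$ possible values, and $\phi_{k-1}=-\nabla\phi_k$ lies in an interval of length $2\delta N$. The bridge in (4.6) is replaced by two bridges, on $[0,k]$ and on $[k,m-j]$. Both have length at least $cN$, with $c$ independent of $\delta$. Proposition B.1 and (4.2) give

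$$A_m^\delta\le CD_m(\delta N)^2N^{-4},$$

which is the second bound in (4.3). ∎

### 4.3. Proof of Theorem 2.2

Call an event *negligible* if its $\nu_N$-measure is $O(e^{-N(\min\Sigma+c)})$ for some $c>0$. Choose $\delta_0$ so that the $\delta_0$-balls around the minimisers are disjoint, and let $\delta\le\delta_0$. By (3.6), the complement of $\bigcup_{h\in\mathcal M}U_\delta(h)$ is negligible. In particular, changing $\delta$ alters $U_\delta(h)$ only by a negligible event.

**Locating the renewals.** Let $h=h_\ell$ or $h=h_{\ell,r}$ be a minimiser. Let $R_\eta(h)$ be the event that the first visit to $o$ occurs at a time $m$ with $|m/N-\ell|\le\eta$. In case (D2) we also require the last visit to occur at a time $N+1-m'$ with $|m'/N-r|\le\eta$. We claim that for small $\eta$,

$$U_\delta(h)\,\triangle\,R_\eta(h)\quad\text{is negligible.}\tag{4.7}$$

We may take $\delta$ as small as we like. A visit to $o$ at time $k\le N$ means $H_N(k/N)=0$. The arm has no double zero before $\ell$, so on $U_\delta(h)$ there is no visit before time $(\ell-\eta)N$.

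If $\ell<1$, the part of $U_\delta(h)$ with no visit during $[\ell N,(\ell+\eta)N]$ is negligible by the second assertion of Lemma 3.5. If $\ell=1$, there is always a visit at time $N+1$. The last visit is treated in the same way. Thus $U_\delta(h)\setminus R_\eta(h)$ is negligible.

For small $\eta$, the events $R_\eta$ of different minimisers are disjoint. In cases (F) and (D2) they are also disjoint from $U_\delta(h^*)$ for small $\delta$. Indeed, $h^*$ has no double zero in case (F), and at most one in case (D2) by Lemma 2.4. So $R_\eta(h)$ meets the neighbourhood of any other minimiser in a negligible event, and (4.7) follows.

**Summation over the renewal times.** Consider an arm of order $p\ge2$ with $\ell<1$. Take $\eta\le\rho/2$ so small that $G(s)-G(\ell)\ge c|s-\ell|^p$ for $|s-\ell|\le\eta$. Substitute $m/N=\ell+xN^{-1/p}$. Proposition 4.2, dominated convergence and $\Lambda(\lambda(\ell))=\tau$ give

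$$\sum_{|m/N-\ell|\le\eta}e^{-\tau m}A_m\sim\frac{\varepsilon^2e^{-\tau/2}}{2\pi}\,w\,N^{-1-1/p}e^{-NG(\ell)} .\tag{4.8}$$

By (4.3), the same sum with $A_m^{2\delta}$ in place of $A_m$ is at most $C\delta^2$ times the right side.

In cases (F), (D1) and (D2) respectively, the paths in $R_\eta(h)$ with no early pinned site on any arm have weight

$$\sum_mA_m\,T^{N+1-m}1(o),\qquad\varepsilon^{-2}\sum_mA_m\,u_{N+1-m},\qquad\varepsilon^{-2}\sum_{m,m'}A_m\,u_{N+1-m-m'}\,A'_{m'} .\tag{4.9}$$

Here $A'_{m'}$ refers to the $\mathbf b$-arm and the reversed path $(\phi_{N-k})_k$. The factor $\varepsilon^{-2}$ removes the atoms at the boundary in case (D1), and the two atoms counted twice in case (D2).

By Proposition 3.4(c) and (4.8), the expressions (4.9) are asymptotic to $C_*w(h)N^{-\iota(h)}e^{-N\Sigma(h)}$, where $C_*$ equals respectively

$$\frac{\varepsilon^2e^{\tau/2}u_\infty^{\rm f}}{2\pi},\qquad\frac{e^{\tau/2}u_\infty}{2\pi},\qquad\frac{\varepsilon^2u_\infty}{4\pi^2}.$$

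For large $N$, paths in $U_\delta(h)$ follow each arm within $2\delta$. Replacing $A$ by $A+A^{2\delta}$ on each arm in (4.9) therefore gives an upper bound for $\nu_N(U_\delta(h)\cap R_\eta(h))$. By (4.7), all limit points of the ratio of $\nu_N(U_\delta(h))$ to (4.9) lie in $[1,1+C\delta^2]$. These limit points do not depend on $\delta$, so they equal one. This proves (a) when $\ell<1$.

Now let $\ell=1$ in case (D1). The sum runs over $m\le N+1$, and the term $m=N+1$ is $O(N^{-2}e^{-N\Sigma(h)})$. For the other terms we use $G(s)-G(1)\ge c(1-s)^p$ on $[1-\eta,1]$ and $e^{-\tau n}u_n\le1$. If $p\ge2$, the same argument produces the integral over $x<0$, which accounts for the halving in (2.2). This completes (a). If $p=1$, the sum is bounded by a geometric series and

$$\nu_N(U_\delta(h_1))=O\big(N^{-2}e^{-N\Sigma(h_1)}\big).\tag{4.10}$$

**Conclusion.** Part (c) follows by normalising the asymptotics in (a). A minimiser with an arm of order one needs no exact constant. Either it is the only minimiser, or by (4.10) it is dominated by another, which has $\iota\le3/2$.

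For (b), restrict $\nu_N$ to paths with no pinned site. This gives the model with $\varepsilon=0$, whose mass we denote by $Z_{N,0}$. By Theorem 1.1,

$$\nu_N(U_\delta(h^*))\ge(1-o(1))Z_{N,0}.$$

In case (F), $Z_{N,0}=1=e^{-N\Sigma(h^*)}$, while every other minimiser has $\iota>1$.

In case (D2), (3.2) gives $\sum_{k=0}^Nv(k/N)\Delta\phi_k=Nz^*$, where

$$z^*=(\beta-\alpha,\ \beta-b+a)=\int_0^1\ddot h^*\,v\,dt .$$

Tilt by $\mu_k=\theta^*\cdot v(k/N)$, with $\theta^*$ given by Proposition A.2 for $(1,z^*)$. As in (4.5), the tilting factor is $e^{-N\mathcal E(h^*)+O(1)}$, and the tilted mean of the sum is $Nz^*+O(1)$. Proposition B.1 gives $Z_{N,0}\ge cN^{-2}e^{-N\Sigma(h^*)}$, while every other minimiser has $\iota>2$.

In both cases $\gamma_N(U_\delta(h^*))\to1$. ∎

## Appendix A. Energy minimiser

Let $D\ni0$ be the interior of the convex hull of the support of $f$. The function $\Lambda^*$ is finite and continuous on $D$. It is infinite outside $D$ because the law has no atoms. The function $\Lambda$ is real analytic with $\Lambda''>0$. Young's inequality $\Lambda^*(x)\ge\lambda x-\Lambda(\lambda)$ is an equality exactly when $x=\Lambda'(\lambda)$.

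**Lemma A.1.** *Let $J$ be a compact interval of positive length and $\int_J\Lambda^*(g)<\infty$. There are functions $g_\xi$, $\xi\in\mathbb R^2$, with $\int_J(g_\xi-g)v=\xi$ and $\|g_\xi-g\|_\infty\le C|\xi|$, such that $\int_J\Lambda^*(g_\xi)\to\int_J\Lambda^*(g)$ as $\xi\to0$.*

*Proof.* Since $g\in D$ almost everywhere, there is a compact $K\subset D$ such that $A=\{g\in K\}$ has positive measure. The matrix $\int_Avv^{\mathsf T}$ is invertible. Set $g_\xi=g+1_A\,v\cdot(\int_Avv^{\mathsf T})^{-1}\xi$, and use the uniform continuity of $\Lambda^*$ near $K$. ∎

**Proposition A.2.** *For $\ell>0$ and $z\in\mathbb R^2$ let $E(\ell,z)=\inf\{\int_0^\ell\Lambda^*(g):\int_0^\ell g\,v=z\}$. If this is finite, there is a unique $\theta\in\mathbb R^2$ with*

$$\int_0^\ell\Lambda'(\theta\cdot v)\,v\,dt=z,\qquad\text{and then}\qquad E(\ell,z)=\theta\cdot z-\int_0^\ell\Lambda(\theta\cdot v)\,dt.\tag{A.1}$$

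*The unique minimiser is $g=\Lambda'(\theta\cdot v)$. The set $\{E<\infty\}$ is open, $\theta$ and $E$ are real analytic on it, and $\partial_\ell E=-\Lambda(\theta\cdot v(\ell))$.*

*Proof.* By Lemma A.1 there is $\rho>0$ with $E(\ell,z+\xi)\le C$ for $|\xi|\le\rho$. Let $\Phi(\theta)=\theta\cdot z-\int_0^\ell\Lambda(\theta\cdot v)$. Young's inequality gives $\Phi(\theta)+\theta\cdot\xi\le E(\ell,z+\xi)$, so $\Phi(\theta)\le C-\rho|\theta|$.

The Hessian of $\Phi$ is negative definite. Hence $\Phi$ has a unique critical point, which is the solution of the first equation in (A.1). Young's inequality and its equality case identify $E$ and the minimiser. The analytic implicit function theorem gives openness and analyticity. The formula for $\partial_\ell E$ follows because $\nabla\Phi(\theta)=0$. ∎

## Appendix B. Partition function

The following local limit theorem is of the type proved in [DH96, Theorem 4.2] and, without tilting, in [CD08, Proposition 2.3]. We include a proof to obtain the uniformity used above.

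**Proposition B.1.** *Let $V$ be superlinear and fix $K,c>0$. Let $0\le i$, $i+cN\le j\le2N$ and $|\mu_k|\le K$. With sums over $i\le k<j$, put*

$$\Gamma_N=\frac1N\sum\Lambda''(\mu_k)\,v(k/N)v(k/N)^{\mathsf T},\qquad\zeta=\frac1{\sqrt N}\sum\big(\Delta\phi_k-\Lambda'(\mu_k)\big)v(k/N).$$

*By (3.2), $\zeta$ is determined by the states $x,y$ at times $i,j$. Uniformly in $i,j,(\mu_k),x,y$,*

$$N^2\widetilde Q_{i,j}(x,y)=\frac{\exp(-\frac12\zeta\cdot\Gamma_N^{-1}\zeta)}{2\pi\sqrt{\det\Gamma_N}}+o(1).$$

*The eigenvalues of $\Gamma_N$ stay in a compact subset of $(0,\infty)$ for large $N$. In particular $\widetilde Q_{i,j}\le CN^{-2}$.*

*Proof.* Let the $\Delta\phi_k$ be independent with densities $f_{\mu_k}$. These densities are continuous and uniformly bounded, so $\widetilde Q_{i,j}(x,\cdot)$ is the continuous density of the final state. The map $y\mapsto\zeta$ has Jacobian of modulus $N^{-2}$. Thus $N^2\widetilde Q_{i,j}$ is the continuous density of $\zeta$. Let $\varphi_N$ be its characteristic function.

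The family $\{f_\mu:|\mu|\le K\}$ is compact in $L^1$ and bounded in $L^2$. Its variances are bounded below and its third absolute moments are bounded. Taylor's formula near zero and the Riemann–Lebesgue lemma, which is uniform on compact subsets of $L^1$, give

$$|\hat f_\mu(s)|\le e^{-c_1\min(s^2,1)}.$$

By Plancherel's theorem, $\|\hat f_\mu\|_2\le C$.

On an interval of length at least $c$ in $[0,2]$, the function $|\xi\cdot v|$ attains its maximum at an endpoint, and this maximum is at least a constant times $|\xi|$. On the adjacent quarter of the interval it is at least half as large. Hence $|\xi\cdot v(k/N)|\ge c_2|\xi|$ for at least $c_2N$ indices $k$. This proves the eigenvalue bounds, and it gives $|\varphi_N(\xi)|\le e^{-c_3|\xi|^2}$ for $|\xi|\le\sqrt N$.

For $|\xi|>\sqrt N$, keep the first four factors of $\varphi_N$. The product of the others has modulus at most $e^{-c_4N}$. Group the four factors into two consecutive pairs. The map

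$$\xi\mapsto N^{-1/2}\big(\xi\cdot v(k/N),\ \xi\cdot v((k+1)/N)\big)$$

has Jacobian $N^{-2}$, so the Cauchy–Schwarz inequality yields $\int_{|\xi|>\sqrt N}|\varphi_N|\le CN^2e^{-c_4N}$.

Finally, Taylor's formula gives $\varphi_N(\xi)-e^{-\xi\cdot\Gamma_N\xi/2}\to0$ on compact sets, uniformly in all parameters. The difference therefore tends to zero in $L^1(\mathbb R^2)$, and Fourier inversion completes the proof. ∎
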